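\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{An elementary proof of integrability of homogeneous magnetic flows on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dragovi\'c, Gaji\'c, and Jovanovi\'c on the Liouville and noncommutative integrability of a charged particle on $S^4$ and $S^5$ in a constant magnetic field. One quadratic first integral serves for all fields, degenerate or not. Its involutivity with the other integrals follows from symmetry, and independence is read off a triangular matrix. We also deduce Liouville integrability on every sphere $S^{n-1}$ from the cases $n\le 6$.\footnote{{\sc msc:} 37J35, 53D25. {\sc keywords:} magnetic geodesic flows; Liouville and noncommutative integrability; Noether integrals.}
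\end{abstract}

\section{Introduction}

A charged particle moves on the unit sphere $S^{n-1}\subset\R^n$ under the influence of the magnetic field
\[
\mathbf F=s\sum_{i<j}\kappa_{ij}\,d\gamma_i\wedge d\gamma_j,\qquad \kappa\in\mathrm{so}(n),\quad s\in\R\setminus\{0\}.
\]
Dragovi\'c, Gaji\'c, and Jovanovi\'c arrived at this system from a nonholonomic rolling problem and integrated it for $n=3,4$ in \cite{DGJ2023}. The main result of their paper \cite{DGJ} (Theorem 3 of the arXiv version) is Liouville integrability for $n=5,6$ and every $\kappa$, together with noncommutative integrability and the dimensions of the invariant tori in four degenerate cases. It rests on a cubic integral, whose involutivity and independence are obtained by long calculations that are omitted there.

Two further proofs, valid for all $n$, have appeared since. Bolsinov, Konyaev, and Matveev \cite{BKM} shift the momenta and obtain a degenerate Neumann system with an added linear integral. They then use the known involutivity and independence of the Uhlenbeck integrals (see \cite{M}) and reach multiple eigenvalues by passing to limits. They do not determine the dimensions of the isotropic tori. The proof in \cite{Lax} goes through a Lax representation with a spectral parameter, and gives these dimensions as well.

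In this note we prove the whole main theorem of \cite{DGJ} (Theorem \ref{main} below) without computing any Poisson bracket other than one time derivative. The proof needs no result on the Neumann system, no Lax pair, and no limit. For $n=5,6$, the energy and the Noether integrals fall short of a complete commuting set by only one function, so any independent first integral that shares their symmetry will do. We get one from a single homogeneous linear equation in two unknowns, which has a nonzero solution for every $\kappa$ (Lemma \ref{integral}). Its independence is visible on one circle in one cotangent space (Lemma \ref{independence}). The noncommutative statements then come down to dimensions of orbits of pairs of vectors.

The shift of momenta is standard and was applied to this problem in \cite{BKM}. The symmetry groups are those of \cite{DGJ}. For generic $\kappa$, our integral is one of the Uhlenbeck-type integrals of \cite{BKM,Lax}. Thus the contribution of this note is the argument, and not the integrals.

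Section \ref{all} is not needed for Theorem \ref{main}. It shows that the same computation also yields the Liouville integrability for all $n$ established in \cite{BKM,Lax} (Theorem \ref{general}).

\section{Magnetic flows on spheres}

\subsection{Hamiltonian description}

Let $n\ge3$. After rescaling time, the mass is $1$. The phase space is
\[
T^*S^{n-1}=\{(\gamma,p)\in\R^{2n}\mid \langle\gamma,\gamma\rangle=1,\ \langle\gamma,p\rangle=0\},
\]
the symplectic form is the restriction of $\sum dp_i\wedge d\gamma_i+\mathbf F$, and $H=\frac12|p|^2$. With $B=s\kappa/2$, the equations of motion are $\dot\gamma=p$, $\dot p=2Bp+\mu\gamma$. The value of the Lagrange multiplier $\mu$ will play no role.

Put $y=p-B\gamma$. The constraints become $\langle\gamma,\gamma\rangle=1$, $\langle\gamma,y\rangle=0$, the symplectic form becomes the canonical form $\sum dy_i\wedge d\gamma_i$, and
\begin{equation}\label{motion}
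H=\tfrac12|y+B\gamma|^2,\qquad \dot\gamma=B\gamma+y,\qquad \dot y=By+(\mu+B^2)\gamma .
\end{equation}

Choose an orthonormal basis $\mathbf e_1,\dots,\mathbf e_n$ in which
\[
\mathbf F=s\sum_{j=1}^{[n/2]}\kappa_{2j-1,2j}\,d\gamma_{2j-1}\wedge d\gamma_{2j},\qquad \kappa_{2j-1,2j}\ge0 .
\]
Then $\R^n=E_1\oplus\dots\oplus E_\ell$, $\ell=[(n+1)/2]$, where the \emph{blocks} $E_j$ are the planes spanned by $\mathbf e_{2j-1},\mathbf e_{2j}$ and, for odd $n$, the line $E_\ell=\R\mathbf e_n$. Each block is $B$-invariant, and $B^2=-a_j$ on $E_j$. Here $a_j=s^2\kappa_{2j-1,2j}^2/4$ for a plane and $a_\ell=0$ for the line.

\subsection{Noether integrals and integrability}

\begin{lem}[Noether]\label{noether}
Let $G\subset SO(n)$ be a closed subgroup commuting with $B$, with Lie algebra $\mathfrak g$. The functions $\Phi_\xi=\langle y,\xi\gamma\rangle$, $\xi\in\mathfrak g$, Poisson commute with every $G$-invariant function, in particular with $H$. At each point, their Hamiltonian vector fields span the tangent space of the $G$-orbit.
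\end{lem}

\noindent\emph{Proof.}
The Hamiltonian flow of $\Phi_\xi$ in $\R^{2n}$ is $(\gamma,y)\mapsto(e^{t\xi}\gamma,e^{t\xi}y)$. It preserves the symplectic submanifold $T^*S^{n-1}$, so it is also the flow of the restriction of $\Phi_\xi$.
\hfill$\Box$

\medskip

The lemma applies to the torus $\mathbb T=SO(2)^{[n/2]}$ of rotations of the planes $E_j$. It gives the $\mathbb T$-invariant, hence commuting, first integrals
\[
\Phi_j=\gamma_{2j-1}y_{2j}-\gamma_{2j}y_{2j-1},\qquad j=1,\dots,[n/2].
\]

We use the usual notion of integrability \cite{N,MF}. Suppose that, on a symplectic manifold of dimension $N+\delta$, the functions $f_1=H,f_2,\dots,f_N$ are independent almost everywhere and $f_1,\dots,f_\delta$ commute with all of them. Then the system is \emph{integrable in the noncommutative sense}, and for $N=\delta$ it is \emph{Liouville integrable}. By the Liouville--Nekhoroshev theorem \cite{N}, each compact connected component of a regular level of $(f_1,\dots,f_N)$ is an isotropic $\delta$-dimensional torus with quasi-periodic motion.

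In our case all levels are compact because $H$ is proper, and almost every point lies on a regular level by Sard's theorem. All our functions are polynomials on the connected analytic manifold $T^*S^{n-1}$. Hence their independence at one point implies independence on an open dense set of full measure.

\section{Integrability on $S^4$ and $S^5$}

Let $\gamma^{(j)}$, $y^{(j)}$ be the projections of $\gamma$, $y$ to $E_j$. We work with the $\mathbb T$-invariant functions
\begin{gather*}
u_j=|\gamma^{(j)}|^2,\qquad v_j=\langle\gamma^{(j)},y^{(j)}\rangle,\qquad w_j=|y^{(j)}|^2,\\
T_{ij}=u_iw_j+u_jw_i-2v_iv_j,\qquad D_{ij}=2(u_iv_j-u_jv_i).
\end{gather*}
Since $B$ is skew-symmetric on each block, \eqref{motion} gives
\[
\dot u_j=2v_j,\qquad \dot v_j=w_j+(\mu-a_j)u_j,\qquad \dot w_j=2(\mu-a_j)v_j .
\]
In $\dot T_{ij}$ the terms containing $w_i$, $w_j$, or $\mu$ cancel. Also, the constraints read $\sum u_j=1$, $\sum v_j=0$, whence $\sum_jD_{ij}=-2v_i$. Thus, for every $n$,
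\begin{equation}\label{key}
\dot T_{ij}=(a_i-a_j)D_{ij},\qquad \dot u_i=-\sum_{j\ne i}D_{ij}.
\end{equation}

In the rest of this section $n=5$ or $n=6$, so that there are three blocks. Write $\{i,j,k\}=\{1,2,3\}$ in any order and take any solution $(\alpha,\beta)\ne(0,0)$ of
\[
\alpha(a_k-a_i)=\beta(a_k-a_j).
\]
Denote the common value of the two sides by $c$.

\begin{lem}\label{integral}
The function $K=\alpha T_{ki}+\beta T_{kj}+c\,u_k$ is a $\mathbb T$-invariant first integral.
\end{lem}

\noindent\emph{Proof.}
By \eqref{key}, $\dot K=cD_{ki}+cD_{kj}-c(D_{ki}+D_{kj})=0$.
\hfill$\Box$

\begin{lem}\label{independence}
The functions $K,H,\Phi_1,\dots,\Phi_{[n/2]}$ are functionally independent.
\end{lem}

\noindent\emph{Proof.}
We may assume $\alpha\ne0$. Let $W$ be the span of $\mathbf e_1,\mathbf e_3,\mathbf e_5$. Since $BW\perp W$,
\begin{equation}\label{slice}
2H=|y|^2+|B\gamma|^2,\qquad \Phi_1=\dots=\Phi_{[n/2]}=0\qquad\text{for }\gamma,y\in W.
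\end{equation}
For a unit vector $\gamma\in W$, let $C_\gamma$ be the circle of unit vectors $y\in W$ orthogonal to $\gamma$. If $\gamma=\mathbf e_{2i-1}$, then $K=\alpha y_{2k-1}^2$ on $C_\gamma$, so $K$ is not constant on this circle. This remains true for nearby $\gamma\in W$.

Fix such a $\gamma$ with $\gamma_1\gamma_3\gamma_5\ne0$, a point $y\in C_\gamma$, and a vector $\eta$ tangent to $C_\gamma$ at $y$ along which $K$ has nonzero derivative. Keep $\gamma$ fixed and vary $y$ in the directions $\eta$, $y$, and $\mathbf e_{2r}$, $r\le[n/2]$. All of them are orthogonal to $\gamma$, hence tangent to the phase space. By \eqref{slice}, the derivatives are
\[
\begin{array}{c|ccc}
 & K & H & \Phi_q\\ \hline
\eta & \ne0 & 0 & 0\\
y & * & 1 & 0\\
\mathbf e_{2r} & * & * & \delta_{rq}\gamma_{2r-1}
\end{array}
\]
This matrix is triangular with nonzero diagonal.
\hfill$\Box$

\medskip

We are ready to prove the main theorem of \cite{DGJ}.

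\begin{thm}\label{main}
For $n=5,6$ and every $\kappa$, the magnetic flow on $T^*S^{n-1}$ is Liouville integrable by first integrals of degree at most two in momenta. In the following cases, where $\kappa_{12}\ne0$, it is also integrable in the noncommutative sense, and its generic motions are quasi-periodic on invariant isotropic tori of dimension $\delta$:

{\rm(i)} $n=5$, $\kappa_{12}=\kappa_{34}$, with $\delta=3$;

{\rm(ii)} $n=6$, $\kappa_{12}=\kappa_{34}\ne\kappa_{56}$, with $\delta=4$;

{\rm(iii)} $n=6$, $\kappa_{12}=\kappa_{34}=\kappa_{56}$, with $\delta=2$;

{\rm(iv)} $n=5$, $\kappa_{34}=0$, or $n=6$, $\kappa_{34}=\kappa_{56}=0$, with $\delta=3$.
\end{thm}

\noindent\emph{Proof.}
The functions $H,K,\Phi_1,\dots,\Phi_{[n/2]}$ commute by Lemmas \ref{noether} and \ref{integral}, and they are independent by Lemma \ref{independence}. There are $2+[n/2]=n-1$ of them. This proves Liouville integrability.

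Take $k=3$ in cases (i) and (ii), and $k=1$ in case (iv). Then $a_i=a_j$, so we can choose $\alpha=\beta=1$, and
\[
K=u_k(w_i+w_j)+w_k(u_i+u_j)-2v_k(v_i+v_j)+c\,u_k
\]
is invariant under all orthogonal maps that preserve $E_k$. Consider the following groups $G$, acting block-diagonally on $\R^n$, with each plane $E_r$ identified with $\mathbb C$.
\[
\begin{array}{c|c|c|c|l}
 & G & \text{orbit dimension} & N & \delta\text{ invariant integrals}\\ \hline
\text{(i)} & U(2) & 4 & 5 & H,\ K,\ \Phi_1+\Phi_2\\
\text{(ii)} & U(2)\times SO(2) & 5 & 6 & H,\ K,\ \Phi_1+\Phi_2,\ \Phi_3\\
\text{(iii)} & U(3) & 8 & 8 & H,\ \Phi_1+\Phi_2+\Phi_3\\
\text{(iv)} & SO(2)\times SO(n-2) & 2n-6 & 2n-5 & H,\ K,\ \Phi_1
\end{array}
\]
Each $G$ commutes with $B$. The $\delta$ functions in the last column are independent and commute by the first paragraph. They are $G$-invariant, the linear ones because they correspond to central elements of $\mathfrak g$. So they commute with all the first integrals $\Phi_\xi$, $\xi\in\mathfrak g$.

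The orbit of a linearly independent pair of vectors has dimension $4r-4$ under $U(r)$ acting on $\mathbb C^r$, and $2r-3$ under $SO(r)$ acting on $\R^r$, the stabilizers being $U(r-2)$ and $SO(r-2)$. At a generic point, the projections of $\gamma$ and $y$ form such a pair for each factor of $G$. This gives the dimensions of generic orbits listed in the table. In cases (i), (ii), and (iv), the function $u_k$ is $G$-invariant, while $\dot u_k=2v_k$ is generically nonzero. Hence in these cases the Hamiltonian vector field of $H$ is generically not tangent to the orbit.

By Lemma \ref{noether}, in every case there are at least $N$ independent functions among $H$ and the $\Phi_\xi$. Therefore the $\delta$ invariant integrals can be completed by some of the $\Phi_\xi$ to $N$ independent first integrals. In every row $N+\delta=2n-2=\dim T^*S^{n-1}$, as required.
\hfill$\Box$

\section{Reduction of arbitrary dimension to $n\le6$}\label{all}

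With more than three blocks, several quadratic integrals are needed, and we have to show that they commute with each other. This too can be done without computing their brackets.

\begin{lem}\label{involution}
If $a_1,\dots,a_\ell$ are distinct, then
\[
F_i=u_i+\sum_{j\ne i}\frac{T_{ij}}{a_i-a_j},\qquad i=1,\dots,\ell,
\]
are commuting $\mathbb T$-invariant first integrals.
\end{lem}

\noindent\emph{Proof.}
They are $\mathbb T$-invariant by construction and conserved by \eqref{key}. On $T^*S^{n-1}$ we have $|y|^2=|\gamma|^2|y|^2-\langle\gamma,y\rangle^2=\sum_{i<j}T_{ij}+\sum_j\Phi_j^2$. Therefore
\begin{equation}\label{sums}
\sum_jF_j=1,\qquad \sum_ja_jF_j=2H-2\Phi_B-\sum_j\Phi_j^2,
\end{equation}
where $\Phi_B=\langle y,B\gamma\rangle$ is a linear combination of the $\Phi_j$. Each $F_i$ commutes with the right-hand sides, so
\[
\sum_{j\ne i}\{F_i,F_j\}=0,\qquad \sum_{j\ne i}a_j\{F_i,F_j\}=0 .
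\]
For $\ell\le3$, these equations force all the brackets to vanish.

For any $\ell$, fix $i\ne j$, regard $F_i$ and $F_j$ as polynomials on $\R^{2n}(\gamma,y)$, and let $P$ be their canonical bracket there. Both are invariant under the Hamiltonian flow $y\mapsto y+t\gamma$ of $-|\gamma|^2/2$, and $T^*S^{n-1}$ is the symplectic reduction by this flow at $|\gamma|=1$. Hence $P$ restricts to $\{F_i,F_j\}$ on $T^*S^{n-1}$. Moreover, $P$ is invariant under the same flow and homogeneous in $\gamma$, so it vanishes identically if it vanishes on $T^*S^{n-1}$. Thus $P=0$ for $\ell\le3$.

Let $P_{ij}$ and $P_{ijk}$ be the polynomial $P$ of the systems in $E_i\oplus E_j$ and in $E_i\oplus E_j\oplus E_k$. We have just seen that they are zero. For four distinct indices, $T_{ik}$ and $T_{jl}$ involve disjoint blocks and so commute. Bilinearity of the bracket now gives
\[
P=P_{ij}+\sum_{k\ne i,j}(P_{ijk}-P_{ij})=0,
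\]
which proves the lemma.
\hfill$\Box$

\medskip

Now let $\kappa$ be arbitrary, and order the blocks so that $a_1\ge\dots\ge a_\ell$. For $r=1,\dots,\ell-1$ put
\[
I_r=(a_r-a_{r+1})\sum_{i\le r}u_i+\sum_{i\le r<j}c^r_{ij}T_{ij},\qquad
c^r_{ij}=\begin{cases}\dfrac{a_r-a_{r+1}}{a_i-a_j}, & a_i\ne a_j,\\[2ex] \dfrac1{j-i}, & a_i=a_j.\end{cases}
\]

\begin{thm}\label{general}
For all $n\ge3$ and $\kappa$, the $n-1$ functions $I_1,\dots,I_{\ell-1}$, $\Phi_1,\dots,\Phi_{[n/2]}$ are independent commuting first integrals. The magnetic flow on $T^*S^{n-1}$ is Liouville integrable.
\end{thm}

\noindent\emph{Proof.}
First let the $a_j$ be distinct. Then $I_r=(a_r-a_{r+1})(F_1+\dots+F_r)$. So the listed functions commute by Lemmas \ref{noether} and \ref{involution}, and \eqref{sums} gives
\begin{equation}\label{energy}
2H=\sum_rI_r+a_\ell+2\Phi_B+\sum_j\Phi_j^2 .
\end{equation}

Fix $\gamma$ with all $u_j>0$. Let $Y$ be the space of vectors $y=\sum t_j\gamma^{(j)}$ orthogonal to $\gamma$, with coordinates $\tau_r=t_r-t_{r+1}$, $r<\ell$. On $Y$ we have
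\[
T_{ij}=u_iu_j(t_i-t_j)^2=u_iu_j\langle\chi_{ij},\tau\rangle^2,\qquad i<j,
\]
where $\chi_{ij}\in\R^{\ell-1}$ is the indicator vector of $\{i,\dots,j-1\}$. At $\tau=(1,\dots,1)$,
\[
\Big(\frac{\partial I_r}{\partial\tau_q}\Big)=\mathrm{diag}(a_r-a_{r+1})\cdot\sum_{i<j}\frac{2(j-i)u_iu_j}{a_i-a_j}\,\chi_{ij}\chi_{ij}^T .
\]
Every summand is positive semidefinite, so keeping only those with $j=i+1$ cannot increase the determinant. Hence
\begin{equation}\label{bound}
\det\Big(\frac{\partial I_r}{\partial\tau_q}\Big)\ge\prod_{r=1}^{\ell-1}2u_ru_{r+1}>0,
\end{equation}
and this bound does not depend on $\kappa$.

For arbitrary $\kappa$, replace $a_j$ by the distinct numbers $a_j+\varepsilon(\ell-j)$ and let $\varepsilon\to0^+$. In the variables $(\gamma,y)$ the symplectic form does not change, while the coefficients of $B$, $H$, and $I_r$ converge to those defined above. Thus commutativity, \eqref{energy}, and \eqref{bound} hold for every $\kappa$.

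Finally, for our fixed $\gamma$ the $\Phi_j$ are independent linear functions of $y\in\gamma^\perp$, and they vanish on $Y$. Together with \eqref{bound}, this proves the independence of all $n-1$ functions. By \eqref{energy}, $H$ can replace $I_1$ among them.
\hfill$\Box$

\begin{rem}
The $F_i$ are the Uhlenbeck integrals \cite{M} in block form, as in \cite{BKM,Lax}. That their involutivity is a matter of three indices at a time is familiar from the Kohno--Drinfeld relations for Gaudin Hamiltonians (see e.g. \cite{SV}). Here the three-index case is a consequence of conservation alone. The linear deformation of the $a_j$ is taken from the end of \cite{BKM}. The estimate \eqref{bound} is what makes independence in the limit immediate.
\end{rem}

\end{document}
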